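\documentclass{article}

\usepackage{amsmath,amssymb}

\def\cU{{\cal U}}
\def\cY{{\cal Y}}
\def\cM{{\cal M}}
\def\cD{{\cal D}}
\def\bT{{\mathbf T}}
\def\rank{\mathop{\rm rank}\nolimits}
\def\hG{\widehat G}

\begin{document}

\title{On error estimates in model reduction of time-varying linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a causal (Volterra) operator in $L_2$, and let $\sigma_i(t)$ be its Hankel singular values at time $t$. It is shown that $G$ can be approximated in operator norm by a system with at most $k$ states, with error at most $24\sum_{i>k}\sup_t\sigma_i(t)$. Up to the value of the constant, this extends the Enns--Glover estimate to all time-varying systems, in discrete or continuous time. The bound depends neither on the length of the time interval nor on the oscillation of the $\sigma_i(t)$. A second estimate, with the sharp factor 2, is obtained for approximations with a variable number of states.
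\end{abstract}

{\bf 1.} A basic task of control theory is to replace a linear system with $n$ states,
$$
\dot x=A(t)x+B(t)u,\qquad y=C(t)x+D(t)u,
$$
or its analogue in discrete time, by a system with $k<n$ states having almost the same input-output map $G:u\mapsto y$. Apart from the term $Du$, this map is a Volterra operator with a degenerate kernel:
$$
(Gu)(t)=D(t)u(t)+\sum_{i=1}^n a_i(t)\int_{\tau<t}\langle u(\tau),b_i(\tau)\rangle\,d\tau. \eqno(1)
$$

We use the following general setting. Time runs over an interval $\bT$ of $\mathbf R$ or of $\mathbf Z$, bounded or not. The spaces $\cU,\cY$ are $L_2$ spaces on $\bT$ of functions with values in separable Hilbert spaces, real or complex. In both, $P_t$ is multiplication by the indicator of $(-\infty,t]$, and $Q_t=I-P_t$. A bounded operator $G:\cU\to\cY$ is {\it causal} if $P_tGQ_t=0$ for all $t$. Its {\it Hankel operators} are
$$
H_t(G)=Q_tGP_t .
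$$
The vector $H_t(G)u$ is everything that the past input contributes to the future output, so $\rank H_t(G)$ is the number of states needed at time $t$. We say that $G$ has {\it order at most $k$} if this rank is at most $k$ for all $t$. In discrete time this is equivalent to having a realization with $k$ states \cite{DVbook}; for continuous time see Corollary 2 below.

Assume that the $H_t(G)$ are compact, with singular values $\sigma_1(t)\ge\sigma_2(t)\ge\ldots$, and put
$$
s_i=\sup_t\sigma_i(t).
$$
No operator of order at most $k$ is closer to $G$ than $s_{k+1}$. For time-invariant systems, Enns \cite{Enns} and Glover \cite{Glover} proved that there is a $\hG$ of order at most $k$ with
$$
\|G-\hG\|\le c\sum_{i>k}s_i, \eqno(2)
$$
where $c=2$. This is the standard a priori estimate of model reduction.

Balanced truncation, the method giving (2), was carried over to time-varying systems in 1983 \cite{SSV,VK}. Error estimates for it were found by Lall and Beck \cite{LB} and by Sandberg and Rantzer \cite{SR}. They take the form (2) when the discarded $\sigma_i(t)$ are monotone in $t$. Otherwise they grow with the number of oscillations, and on an unbounded interval they may be infinite. These papers also allow solutions of Lyapunov inequalities in place of the Gramians, but the bounds are then no longer expressed through the $\sigma_i(t)$. Dewilde and van der Veen \cite{DV} solved the approximation problem for the weaker seminorm $\sup_t\|H_t(G-\hG)\|$. As far as I know, it has remained open whether an estimate of the kind (2) holds for general time-varying systems.

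We show that it does. The starting point is the work of V.\,S.~Rychkov \cite{Rychkov} on weighted estimates for Volterra operators with polynomial kernels. There a degenerate kernel is split into kernels of rank one, which are isolated one at a time by passing to an orthogonal complement. A doubling condition on the weight keeps the relevant Gram determinants away from zero. In our problem the Gram matrices can degenerate arbitrarily. We therefore choose the direction to be split off anew at certain stopping times, and carry out the splitting only up to an operator of controlled norm.

\medskip
{\bf 2.} In both theorems $G$ is a bounded causal operator with compact Hankel operators.

\smallskip
{\bf Theorem 1.} {\it For every $k\ge0$ there is a causal operator $\hG$ of order at most $k$ such that
$$
\|G-\hG\|\le24\sum_{i>k}s_i .
$$}

{\bf Theorem 2.} {\it For every $\gamma>0$ there is a causal operator $\hG$ such that $\rank H_t(\hG)\le\#\{i:\sigma_i(t)>\gamma\}$ for all $t$, and
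$$
\|G-\hG\|\le\gamma+2\sup_t\sum_{i:\ \sigma_i(t)\le\gamma}\sigma_i(t).
$$}

{\bf Remarks.} 1) For every $k$, the sum in Theorem 1 is the right quantity: Section 6 gives examples, with an arbitrarily prescribed finite tail, where the least error is almost $2\sum_{i>k}s_i$. So the best constant in (2) lies between 2 and 24. I have not determined it. The same examples show that the factor 2 in Theorem 2 cannot be lowered.

2) If $G$ has order at most $n$, the least error of approximation of order $k<n$ lies between $s_{k+1}$ and $24(n-k)s_{k+1}$. No gap between $\sigma_k(t)$ and $\sigma_{k+1}(t)$ is required.

3) At the price of doubling the order, the supremum can be taken outside the sum. Let $0<\theta=\sup_t\sum_{i>k}\sigma_i(t)<\infty$ and $\gamma=\theta/(k+1)$. At most $2k$ of the $\sigma_i(t)$ exceed $\gamma$, and the sum of the others is at most $k\gamma+\theta$. Theorem 2 then gives order at most $2k$ and error at most $4\theta$.

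4) The operators $\hG$ are not obtained by balanced truncation, and nothing is claimed here about the error of that method. The term $D$ of $\hG$ may differ from that of $G$.

\medskip
{\bf 3.} We first work with finite block matrices. Let $\cU=\cU_1\oplus\dots\oplus\cU_N$ and $\cY=\cY_1\oplus\dots\oplus\cY_N$ be finite-dimensional. Let $P_t$, $t=0\ldots N$, be the projection onto the first $t$ summands, and let $y^{(i)}$ denote the $i$-th component of $y$. Causal operators are now the block lower triangular ones. For an arbitrary operator $T$ between these spaces put $H_t(T)=Q_tTP_t$ and $h(T)=\max_t\|H_t(T)\|$. Denote by $\nu_t(T,\rho)$ the number of singular values of $H_t(T)$ strictly greater than $\rho$. In particular, $\nu_t(T,0)=\rank H_t(T)$.

Theorem 1 rests on two lemmas. The first removes one state, at all times simultaneously, without increasing $h$.

\smallskip
{\bf Lemma 1.} {\it For every $T$ there is a causal $R$ such that $\|R\|\le4h(T)$, $h(T-R)\le h(T)$ and
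$$
\rank H_t(T-R)\le(\rank H_t(T)-1)_+,\qquad t=0\ldots N.
$$}

{\it Proof.} Write $h=h(T)$ and $H_t=H_t(T)$, and let $X_t$ be the range of $H_t$. For $\tau\ge t$ we have $Q_\tau H_t=H_\tau P_t$, so $Q_\tau X_t\subset X_\tau$. Define $0=t_0<t_1<\dots<t_L=N$ by taking for $t_{l+1}$ the least $t>t_l$ such that
$$
\|Q_tx\|\le\tfrac12\|x\|\quad\hbox{for all }x\in X_{t_l}.
$$
Such a $t$ exists because $Q_N=0$. Put $\Delta_l=P_{t_{l+1}}-P_{t_l}$.

The vector $Q_{t_{l+1}}T\Delta_lu$ lies in $X_{t_{l+1}}$ and has norm at most $h\|u\|$. Each of the projections $Q_{t_{l+2}},Q_{t_{l+3}},\ldots$, applied in turn, reduces the norm at least by half. Hence $\|\Delta_{l+m}T\Delta_l\|\le2^{1-m}h$ for $m\ge1$. Summing along block diagonals, we see that
$$
R'=\sum_{m\ge1}\sum_l\Delta_{l+m}T\Delta_l
$$
has norm at most $2h$.

Next we define an operator $R''$ which is block diagonal with respect to the $\Delta_l$. Consider one block, and write $p=t_l$, $q=t_{l+1}$. If $q=p+1$, let $R''$ vanish on it. Otherwise, by the minimality of $q$, there is a unit vector $g\in X_p$ with $\|Q_{q-1}g\|>1/2$. For $p<t<q$ the vector $g_t=Q_tg$ belongs to $X_t$, and $\|g_t\|>1/2$. Let $\Pi_t$ be the orthogonal projection onto the line spanned by $g_t$. For $u=\Delta_lu$ set
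$$
(R''u)^{(t+1)}=(\Pi_tH_tu)^{(t+1)},\qquad p<t<q,
$$
the other components being zero. We have $\Pi_tH_tu=\lambda_tg_t$ with $|\lambda_t|\le2h\|u\|$, so $(R''u)^{(t+1)}=\lambda_tg^{(t+1)}$. Therefore $\|R''\|\le2h$. The operator $R=R'+R''$ is causal, and $\|R\|\le4h$.

If $t$ is one of the $t_l$, then $H_t(T-R)=0$. Let $p<t<q$. Then $H_t(T-R)$ acts only from the components $p+1\ldots t$ to the components $t+1\ldots q$. Take $u$ supported in the former, and put $x=H_tu\in X_t$. Since $H_\tau u=Q_\tau x$ for $\tau\ge t$,
$$
(H_t(T-R)u)^{(\tau+1)}=z_\tau^{(\tau+1)},\qquad z_\tau=(I-\Pi_\tau)Q_\tau x,\qquad t\le\tau<q.
$$
The vectors $z_\tau$ are linear functions of $x\in X_t$, and they all vanish at $x=g_t\ne0$. This proves the estimate for the rank.

Finally, $z_{\tau+1}=(I-\Pi_{\tau+1})Q_{\tau+1}z_\tau$ for $\tau+1<q$. With $z_q=0$ this gives
$$
\|z_\tau\|^2\ge\|z_\tau^{(\tau+1)}\|^2+\|z_{\tau+1}\|^2,\qquad t\le\tau<q.
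$$
Summing over $\tau$, we get $\|H_t(T-R)u\|\le\|z_t\|\le h\|u\|$. \hfill$\square$

\smallskip
The cost of Lemma 1 is measured by the largest singular value. To make use of it, we must first separate the small singular values from the large ones without increasing the total number of states.

\smallskip
{\bf Lemma 2.} {\it Suppose that $\gamma>0$ is not a singular value of any $H_t(T)$. Then there are operators $E,F:\cU\to\cY$ of norm less than $\gamma$ such that $E-F$ is causal and, for all $t$ and $0\le\rho\le\gamma$,
$$
\rank H_t(T-E)\le\nu_t(T,\gamma), \eqno(3)
$$
$$
\nu_t(F,\rho)\le\nu_t(E^*,\rho)\le\nu_t(T,\rho)-\nu_t(T,\gamma). \eqno(4)
$$}

The existence of $E$ with property (3) is the theorem of \cite{DV}, and the use of an indefinite metric follows Ball and Helton \cite{BH}. The existence of $F$ with $E-F$ causal and with prescribed norm bound is an instance of Arveson's distance problem \cite{Arveson}. What we need in addition is (4), whose time-invariant counterpart is due to Glover \cite{Glover}.

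\smallskip
{\it Proof.} We may take $\gamma=1$. Write $H_t=H_t(T)$. Equip $\cU\oplus\cY$ with the indefinite form $\|u\|^2-\|y\|^2$, and consider the subspaces
$$
\cM_t=\{(u,y):\ u=P_tu,\ \ Q_ty=H_tu\}.
$$
They increase from $\cM_0=\{0\}$ to $\cM_N=\cU\oplus\cY$. On $\cM_t$ the form equals $\|u\|^2-\|H_tu\|^2-\|P_ty\|^2$. It is therefore nondegenerate there, with $\dim P_t\cU-\nu_t(T,1)$ positive squares. The orthogonal complement with respect to the form is
$$
\cM_t^\perp=\{(u,y):\ y=Q_ty,\ \ P_tu=H_t^*y\}.
$$

The subspaces $\cD_t=\cM_t\cap\cM_{t-1}^\perp$ are nondegenerate and mutually orthogonal, and $\cM_t=\cD_1\oplus\dots\oplus\cD_t$. In each $\cD_t$ choose a positive definite subspace $\cD_t^+$ of maximal dimension. The sum of all the $\cD_t^+$ is positive definite and has dimension $\dim\cU$. Hence it is the graph of an operator $E$ with $\|E\|<1$.

The part $\cD_1^+\oplus\dots\oplus\cD_t^+$ of this graph lies in $\cM_t$ and has dimension $\dim P_t\cU-\nu_t(T,1)$. So $Q_t(T-E)$ vanishes on a subspace of $P_t\cU$ of codimension $\nu_t(T,1)$. This proves (3).

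Now let $u=Q_tu$, and decompose
$$
(u,Eu)=(u',y')+(u'',y''),
$$
where the first term lies in $\bigoplus_{i\le t}\cD_i^+\subset\cM_t$ and the second in $\bigoplus_{i>t}\cD_i^+\subset\cM_t^\perp$. Both terms depend linearly on $u$. The descriptions of $\cM_t$ and $\cM_t^\perp$ give
$$
u'=-H_t^*y'',\qquad u''=H_t^*y''+u,\qquad y'=P_tEu+H_tu'.
$$
Put $W=H_tH_t^*$. The form is nonnegative on each of the two terms, which means that
$$
\|P_tEu\|^2\le\langle W(I-W)y'',y''\rangle,\qquad \|u\|^2\ge\langle(I-W)y'',y''\rangle.
$$
Consequently
$$
\|P_tEu\|^2-\rho^2\|u\|^2\le\langle(W-\rho^2I)(I-W)y'',y''\rangle.
$$
The operator on the right has exactly $\nu_t(T,\rho)-\nu_t(T,1)$ positive eigenvalues. So $\|P_tEu\|\le\rho\|u\|$ on a subspace of $Q_t\cU$ of at most this codimension. Since $H_t(E^*)=(P_tEQ_t)^*$, we obtain the second inequality in (4).

It remains to find $F$. Apply what has been proved to $E^*:\cY\to\cU$ in place of $T$, and call the resulting operator $F^*$. Then $\|F\|<1$. Since $\nu_t(E^*,1)=0$, property (3) says that $H_t(E^*-F^*)=0$ for all $t$, that is, $E-F$ is causal. The second inequality in (4), written for $E^*$, gives the first. \hfill$\square$

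\medskip
{\bf 4.} We now prove Theorem 1, beginning with a finite block matrix $G$. Fix $\varepsilon>0$ and an integer $J$ with $s_{k+2^J}=0$. Put $F_{-1}=G$. For $j=0\ldots J$ in turn, choose
$$
\gamma_j\in(s_{k+2^j},\ s_{k+2^j}+\varepsilon)
$$
which is not a singular value of any $H_t(F_{j-1})$, and is less than $\gamma_{j-1}$ if $j>0$. For $j=J$ take it also less than all nonzero singular values of the $H_t(F_{J-1})$. Let $E_j,F_j$ be given by Lemma 2 for $T=F_{j-1}$, $\gamma=\gamma_j$, and put
$$
K_j=F_{j-1}-E_j,\qquad d_j(t)=\nu_t(F_{j-1},\gamma_j).
$$
Then
$$
G=\sum_{j=0}^JK_j+\sum_{j=0}^J(E_j-F_j)+F_J .
$$
Here $E_j-F_j$ is causal and has norm at most $2\gamma_j$. By (3), $\rank H_t(K_j)\le d_j(t)$. By (4) with $\rho=0$ and the choice of $\gamma_J$, all the $H_t(F_J)$ vanish.

Induction using (4) shows that $d_0(t)+\dots+d_j(t)+\nu_t(F_j,\rho)\le\nu_t(G,\rho)$ for $0\le\rho\le\gamma_j$. Taking $\rho=\gamma_j$, we get
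$$
d_0(t)+\dots+d_j(t)\le k+2^j-1. \eqno(5)
$$

For $j\ge1$ we have $h(K_j)\le\|K_j\|\le\gamma_{j-1}+\gamma_j$. Apply Lemma 1 to $K_j$ repeatedly, $2^j-1$ times. Since $h$ does not increase, this gives a causal $R_j$ with
$$
\|R_j\|\le4(2^j-1)(\gamma_{j-1}+\gamma_j),\qquad \rank H_t(K_j-R_j)\le(d_j(t)-2^j+1)_+ .
$$
With $R_0=0$ the estimate for the rank holds for $j=0$ too. Define the causal operator
$$
\hG=G-\sum_{j=0}^J(E_j-F_j+R_j)=\sum_{j=0}^J(K_j-R_j)+F_J.
$$
Then $\rank H_t(\hG)\le\sum_j(d_j(t)-2^j+1)_+$. If this sum is not zero, let $l$ be the index of its last nonzero term. The sum is at most $d_0(t)+\dots+d_l(t)-2^l+1$, which is at most $k$ by (5). So $\hG$ has order at most $k$.

Collecting the coefficients of each $\gamma_j$, we find
$$
\|G-\hG\|\le\sum_{j=0}^J\left(2+4(2^j-1)+4(2^{j+1}-1)\right)\gamma_j\le12\sum_{j=0}^J2^j\gamma_j .
$$
Let $\varepsilon\to0$ and take a limit point of the matrices $\hG$. It is causal and has order at most $k$. Since
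$$
2^js_{k+2^j}\le2\sum_{2^{j-1}<i\le2^j}s_{k+i},
$$
Theorem 1 follows for finite block matrices.

In the general case we may assume that $\sum_{i>k}s_i<\infty$. Let $\iota$ consist of a finite set $\pi\subset\bT$ and finite sets of vectors in $\cU$ and $\cY$. These $\iota$ are directed by inclusion. Choose orthogonal projections $V_\iota$ in $\cU$ and $V'_\iota$ in $\cY$, of finite rank, which commute with $P_t$ for $t\in\pi$ and whose ranges contain the given vectors. Then $G_\iota=V'_\iota GV_\iota$ tends to $G$ in the weak operator topology. It is a finite block lower triangular matrix for the partition of $\bT$ by $\pi$. The singular values of $H_t(G_\iota)=V'_\iota H_t(G)V_\iota$, $t\in\pi$, do not exceed the $\sigma_i(t)$.

Let $\hG_\iota$ be the approximation constructed above for $G_\iota$, extended by zero. This bounded net has a weak cluster point $\hG$, and $\|G-\hG\|\le24\sum_{i>k}s_i$. For each fixed $t$ we eventually have $P_t\hG_\iota Q_t=0$ and $\rank H_t(\hG_\iota)\le k$. Both conditions survive weak limits; the second does so because it says that all determinants $\det\langle H_t(\hG_\iota)u_i,y_j\rangle$ of size $k+1$ vanish. Theorem 1 is proved.

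\medskip
{\bf 5.} For Theorem 2 we need a sharp estimate of a triangular matrix through its Hankel operators. In the setting of Section 3, denote by $T_-$ the strictly lower block triangular part of $T$, and by $\|\cdot\|_1$ the sum of the singular values.

\smallskip
{\bf Lemma 3.} {\it $\|T_-\|\le2\max_t\|H_t(T)\|_1$.}

\smallskip
{\it Proof.} We use a classical inequality for exponential sums (see \cite{BE}). If $\mu_i>0$ and $f(r)=\sum_ic_ie^{-\mu_ir}$ is a finite sum with vector coefficients, then
$$
\|f(0)\|^2\le2\Big(\sum_i\mu_i\Big)\int_0^\infty\|f(r)\|^2\,dr. \eqno(6)
$$
It suffices to check this for scalar coefficients and distinct $\mu_i$. Let $\{e_l\}$ be an orthonormal basis of the span of the exponentials in $L_2(0,\infty)$. The squared norm of the functional $f\mapsto f(0)$ on this span is $\sum|e_l(0)|^2=-2\,{\rm Re}\sum\langle e_l',e_l\rangle$. The last sum is the trace of $d/dr$ on the span, which is $-\sum\mu_i$.

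Fix $\varepsilon>0$ and consider the positive definite operators
$$
A_t=Q_t+\varepsilon I,\qquad B_t=TP_tT^*+\varepsilon I
$$
in $\cY$. Put $S=2\max_t\|A_t^{1/2}B_t^{1/2}\|_1$. As $\varepsilon\to0$, $S$ tends to $2\max_t\|H_t(T)\|_1$, so it is enough to show that $\|T_-\|\le S$.

Given $u\in\cU$, we define a continuous path $(A,B,x)$ consisting of $2N$ linear pieces, each run in unit time. It passes through the points $(A_t,B_t,TP_tu)$, $t=0\ldots N$, and satisfies
$$
\dot A=-aa^*,\qquad\dot B=bb^*,\qquad\dot x=bv.
$$
The passage from $t=i-1$ to $t=i$ takes two pieces. On the first, $a$ is the inclusion $\cY_i\to\cY$, and $b=0$, $v=0$. Note that $a^*x=(T_-u)^{(i)}$ there. On the second, $a=0$, $b$ is the restriction of $T$ to $\cU_i$, and $v=u^{(i)}$. At every point of the path there is a $t$ with $A\le A_t$ and $B\le B_t$. Hence the singular values $\mu_i$ of $A^{1/2}B^{1/2}$ satisfy $2\sum\mu_i\le S$.

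Let
$$
Z=B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2},\qquad M=BZ.
$$
The operator $Z$ is positive definite, continuous along the path and smooth on each piece. The operator $M$ is diagonalizable with eigenvalues $\mu_i$. Differentiating the identity $ZBZ=A$, we get
$$
\dot ZM+M^*\dot Z=-aa^*-Zbb^*Z,
$$
and therefore
$$
-\dot Z=\int_0^\infty e^{-rM^*}(aa^*+Zbb^*Z)e^{-rM}\,dr.
$$
Inequality (6), applied to $a^*e^{-rM}x$ and to $b^*Ze^{-rM}x$, now yields
$$
-S\langle\dot Zx,x\rangle\ge\|a^*x\|^2+\|b^*Zx\|^2.
$$
So the derivative of $\langle Zx,x\rangle$ along the path is at most
$$
-S^{-1}\|a^*x\|^2-S^{-1}\|b^*Zx\|^2+2\|b^*Zx\|\,\|v\|\le-S^{-1}\|a^*x\|^2+S\|v\|^2.
$$
The quantity $\langle Zx,x\rangle$ is zero at the start and nonnegative at the end. Integrating, we obtain $\|T_-u\|^2\le S^2\|u\|^2$. \hfill$\square$

\smallskip
Theorem 2 now follows by the scheme used in \cite{Glover} for time-invariant systems. Let first $G$ be a finite block matrix. Take $\gamma'>\gamma$ such that no $\sigma_i(t)$ lies in $(\gamma,\gamma']$, and let $E$ be given by Lemma 2 for $G$ and $\gamma'$. By (4),
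$$
\|H_t(E^*)\|_1=\int_0^{\gamma'}\nu_t(E^*,\rho)\,d\rho\le\sum_{i:\ \sigma_i(t)\le\gamma}\sigma_i(t).
$$
By Lemma 3, the norm of the strictly upper part $E_+=((E^*)_-)^*$ of $E$ is at most twice the maximum of the right side over $t$. The operator $\hG=G-E+E_+$ is causal, and $H_t(\hG)=H_t(G-E)$ has the required rank by (3). Also $\|G-\hG\|\le\gamma'+\|E_+\|$. It remains to let $\gamma'\to\gamma$ and take a limit point.

The passage to general $G$ is the same as in Section 4, with one addition. We include in the ranges of $V_\iota,V'_\iota$ the finitely many singular vectors of $H_t(G)$, $t\in\pi$, that belong to singular values greater than $\gamma$. Compression then leaves these singular values unchanged and does not increase the others. Theorem 2 is proved.

\medskip
{\bf 6.} Here are the examples announced in Remark 1. They start from the familiar time-invariant system with widely separated poles. Let $c_1\ge\dots\ge c_m>0$, and consider in $L_2(\mathbf R)$ the convolution with the kernel $\sum_i2c_i\lambda_ie^{-\lambda_it}$, $t>0$, where $\lambda_i>0$. Its norm is $2\sum c_i$. Each of its Hankel operators has the same singular values as $\sum c_i\langle\cdot,e_i\rangle e_i$, where $e_i(t)=\sqrt{2\lambda_i}\,e^{-\lambda_it}\in L_2(0,\infty)$. As the ratios $\lambda_{i+1}/\lambda_i$ tend to infinity, the Gram matrix of the $e_i$ tends to the identity. So we can make the singular values less than $c_i+\varepsilon$.

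Compress this operator to step functions on a long and fine grid, and delete the diagonal. We obtain a finite strictly lower triangular matrix of norm at least $2\sum c_i-\varepsilon$, whose Hankel singular values are no larger than before. Assign its $j$-th column to time $2j$ and its $i$-th row to time $2i-1$, and fill the remaining entries with zeros. The resulting causal matrix $G_0$ has order at most $m$, and $s_i\le c_i+\varepsilon$ for $i\le m$. A causal matrix of order zero is diagonal, so subtracting it does not change the entries in odd rows and even columns. Hence the distance from $G_0$ to such matrices is at least $2\sum c_i-\varepsilon$. This settles the case $k=0$. Taking $c_i=1$, $\gamma=1+\varepsilon$ and $m$ large shows that the factor 2 in Theorem 2 is sharp.

For $k>0$, add one instant at each end of the time interval. Take the direct sum of $G_0$ and the operator which transmits $k$ new inputs at the first instant to $k$ new outputs at the last instant, with gain $\Lambda$. For large $\Lambda$, the numbers $s_{k+i}$ of the sum are the numbers $s_i$ of $G_0$. Consider approximations of order at most $k$ whose errors stay bounded as $\Lambda\to\infty$. Their Hankel operators contain submatrices
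$$
\begin{pmatrix}\Lambda I_k+O(1)&O(1)\\ O(1)&H\end{pmatrix}
$$
of rank at most $k$, where $H$ corresponds to the old inputs and outputs. This forces $H=O(1/\Lambda)$. So in the limit $G_0$ is being approximated by a diagonal matrix, and the same lower bound applies.

\medskip
{\bf 7.} We end with two consequences of Theorem 1. A square matrix $T$ is called quasiseparable of order $k$ if all the blocks $Q_tTP_t$ and $P_tTQ_t$ have rank at most $k$. Applying Theorem 1 to the lower triangular part of $T$, and to the adjoint of its strictly upper part, gives an estimate independent of the size of the matrix.

\smallskip
{\bf Corollary 1.} {\it Suppose that the $i$-th singular value of each of the blocks $Q_tTP_t$, $P_tTQ_t$ is at most $s_i$. Then the distance in the spectral norm from $T$ to the quasiseparable matrices of order $k$ is at most $48\sum_{i>k}s_i$.}

\smallskip
In continuous time an operator of order $k$ may reset its states, and so need not have the form (1). On a bounded interval this makes no difference to the error.

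\smallskip
{\bf Corollary 2.} {\it Let $\bT$ be a bounded open interval of $\mathbf R$. Let $G$ be the sum of a bounded multiplication operator and a compact causal operator. Then for every $\varepsilon>0$ there is an operator of the form (1), with $n=k$, bounded $D$ and $a_i,b_i\in L_2$, whose distance from $G$ is at most $24\sum_{i>k}s_i+\varepsilon$.}

\smallskip
{\it Proof.} Multiplication operators have zero Hankel operators, so we may assume that $G$ is compact. Take $\hG$ from Theorem 1, and let $X_t$ be the range of $H_t(\hG)$. These spaces are connected by the maps $Q_\tau:X_t\to X_\tau$, $t\le\tau$.

By the theorem of Crawley-Boevey \cite{CB}, every family of finite-dimensional spaces indexed by a real interval, with compatible linear maps, is a direct sum of interval modules. In our case this means that there are intervals $I_\alpha\subset\bT$ and vectors $e_\alpha(t)$, $t\in I_\alpha$, with two properties. For each $t$, the $e_\alpha(t)$ with $t\in I_\alpha$ form a basis of $X_t$. For $\tau\ge t$, the vector $Q_\tau e_\alpha(t)$ equals $e_\alpha(\tau)$ if $\tau\in I_\alpha$, and is zero otherwise.

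Each $I_\alpha$ has positive length, because $Q_\tau$ is strongly continuous in $\tau$. Each point lies in at most $k$ of these intervals, so their total length is finite. By the second property, $e_\alpha(t)=Q_ta_\alpha$ for a function $a_\alpha$ supported in $I_\alpha$. Expand $H_t(\hG)u$ in the basis and use the identity $H_\tau(\hG)P_t=Q_\tau H_t(\hG)$. This gives functions $b_\alpha$ supported in $I_\alpha$ such that
$$
H_t(\hG)u=\sum_{\alpha:\ t\in I_\alpha}\langle u,P_tb_\alpha\rangle\,Q_ta_\alpha. \eqno(7)
$$
Both $a_\alpha$ and $b_\alpha$ are square integrable away from the endpoints of $I_\alpha$.

Retain finitely many of the intervals. Remove from $\bT$ all the other intervals, together with small neighbourhoods of the endpoints of the retained ones, and let $\chi$ be the indicator of what is left. The removed set can have arbitrarily small measure. Since $G$ is compact, we can thus arrange that $\|G-\chi G\chi\|<\varepsilon/2$. Then $\|G-\chi\hG\chi\|\le\|G-\hG\|+\varepsilon/2$.

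By (7), $\chi\hG\chi$ has the same Hankel operators as the sum, over the retained $\alpha$, of the operators
$$
u\mapsto\chi(t)a_\alpha(t)\int_{\tau<t}\langle u(\tau),\chi(\tau)b_\alpha(\tau)\rangle\,d\tau. \eqno(8)
$$
The difference is causal and has zero Hankel operators. So it commutes with all $P_t$, and is multiplication by a bounded function $D$.

The retained intervals can be divided into $k$ families of disjoint intervals. Number the intervals of one family $I_1,I_2,\ldots$ from left to right, and put $a=\sum_m\Lambda^{-m}\chi a_m$, $b=\sum_m\Lambda^m\chi b_m$. As $\Lambda\to\infty$, the single term of (1) built from $a$ and $b$ tends in norm to the sum of the operators (8) over this family. Taking $\Lambda$ large for each of the $k$ families completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{DVbook} P. Dewilde and A.-J. van der Veen, {\it Time-Varying Systems and Computations}, Kluwer, 1998.

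\bibitem{Enns} D.F. Enns, ``Model reduction with balanced realizations: an error bound and a frequency weighted generalization'', in {\it Proc. 23rd IEEE Conference on Decision and Control}, 1984, 127--132.

\bibitem{Glover} K. Glover, ``All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds'', Internat. J. Control 39 (1984), 1115--1193.

\bibitem{SSV} S. Shokoohi, L.M. Silverman and P.M. Van Dooren, ``Linear time-variable systems: balancing and model reduction'', IEEE Trans. Automat. Control 28 (1983), 810--822.

\bibitem{VK} E.I. Verriest and T. Kailath, ``On generalized balanced realizations'', IEEE Trans. Automat. Control 28 (1983), 833--844.

\bibitem{LB} S. Lall and C. Beck, ``Error-bounds for balanced model-reduction of linear time-varying systems'', IEEE Trans. Automat. Control 48 (2003), 946--956.

\bibitem{SR} H. Sandberg and A. Rantzer, ``Balanced truncation of linear time-varying systems'', IEEE Trans. Automat. Control 49 (2004), 217--229.

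\bibitem{DV} P. Dewilde and A.-J. van der Veen, ``On the Hankel-norm approximation of upper-triangular operators and matrices'', Integral Equations Operator Theory 17 (1993), 1--45.

\bibitem{Rychkov} V.S. Rychkov, ``On weighted estimates for a class of Volterra integral operators'', Doklady Mathematics 56 (1997), no.~3, 906--908; arXiv:2005.11574.

\bibitem{BH} J.A. Ball and J.W. Helton, ``A Beurling--Lax theorem for the Lie group $U(m,n)$ which contains most classical interpolation theory'', J. Operator Theory 9 (1983), 107--142.

\bibitem{Arveson} W. Arveson, ``Interpolation problems in nest algebras'', J. Funct. Anal. 20 (1975), 208--233.

\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{CB} W. Crawley-Boevey, ``Decomposition of pointwise finite-dimensional persistence modules'', J. Algebra Appl. 14 (2015), 1550066.

\end{thebibliography}
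\end{document}
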